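# The Communication Complexity of Clustering Two-Component Sub-Gaussian Mixture Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many bits are needed to cluster a two-component sub-Gaussian mixture whose $n$ samples in $\mathbb R^p$ are held by different parties. Our lower bounds cover every quantizer and every interactive protocol, and polynomial-time protocols match them. When each party may send $R$ bits per entry, we find the exact exponent of the minimax misclassification rate. At one bit per entry, the squared separation needed for exact recovery exceeds the unquantized threshold by a factor of at most $4/\sqrt{15}\approx1.033$. When only the total is limited, exact recovery at a separation $\Delta$ above the unquantized threshold costs $\Theta(n+p^2\log n/\Delta^4)$ bits, and we find the leading constant whenever one of the two terms dominates. In particular, an average of $\frac14\log_2\frac43\approx0.104$ bits per entry reaches the unquantized threshold in every dimension $p\ge10$, and no smaller constant does.

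## 1 Introduction

Recovering group labels from unlabeled samples is a basic statistical task. When the samples sit on different devices, the scarce resource is often the number of bits they can send. Chen and Yang [4] recently showed that one dithered bit per entry permits exact clustering, at the price of a logarithmic factor in the separation. Their bounds concern one particular quantizer and leave the underlying question open:

*How many bits does clustering need, if the samples may be encoded in any way?*

We answer this question for their model
$$X_i=\eta_i\theta+\varepsilon_i\in\mathbb R^p,\qquad \eta_i\in\{-1,1\},\qquad i\in[n],$$
with noise level one and $\|\theta\|$ of order $\Delta$. The loss $\ell(\hat\eta,\eta)$ is the fraction of wrong labels, minimized over a global sign. Exact recovery means $\mathbb P(\hat\eta=\pm\eta)\to1$. We use the standard blackboard model [2, 3]: player $i$ holds $X_i$, the players write bits that everyone can read, and $\hat\eta$ is computed from the board. Any scheme that quantizes the samples and sends them to a server is a special case.

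Throughout, put
$$L=\log n,\qquad s=\Delta^2,\qquad q=\frac ps,\qquad t=\frac nq,\qquad r^2=\frac{s^2}{s+p/n}=\frac{st}{1+t}.$$
Without quantization, Ndaoud [10] proved that the minimax misclassification rate is $\exp(-(1+o(1))r^2/2)$ and that the exact recovery threshold is $r^2=2\log n$. The method of [4] needs $\Delta^2$ to exceed this threshold by a factor of about $2\log(np)$. The lower bound in [4] is specific to dithering, and it is not tight in high dimension.

Our answers are expressed through the signal-to-noise ratio at rate $R$,
$$r_R^2=r^2\left(1-\frac{16^{-R}}{1+t(1-4^{-R})}\right).\tag{1.1}$$

**A budget for each sample.** If every player may write $pR$ bits, the minimax misclassification rate is $\exp(-(1+o(1))r_R^2/2)$ (Theorems 2.1 and 3.1).

**A total budget.** Fix $\alpha>0$ and suppose that $r^2\ge(2+\alpha)\log n$. Define $R^*$ by
$$r_{R^*}^2=\Lambda:=\frac{(1+\sqrt\beta)^2}{2}\log n,\qquad \beta=\min\Big\{\frac12,\ \frac{\log\max\{t,1\}}{\log n}\Big\}.\tag{1.2}$$
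Then $npR^*\asymp p^2\log n/\Delta^4$, and the number of bits needed for exact recovery is (Theorems 2.2 and 3.2)
$$\begin{cases}(1+o(1))\,n&\text{if }p^2\log n/\Delta^4\ll n,\\ \Theta(n)&\text{if }p^2\log n/\Delta^4\asymp n,\\ (1+o(1))\,npR^*&\text{if }p^2\log n/\Delta^4\gg n.\end{cases}$$

Unlike the scheme of [4], our protocols use feedback. This is unavoidable. For $\log n\ll p\ll\sqrt{n\log n}$ and $\Delta^2\asymp\log n$ above the threshold, $(1+o(1))n$ bits suffice with feedback, while $\Omega(np)$ bits are needed without it (Proposition 3.1).

Earlier communication bounds for clustering concern worst-case inputs [1, 3]. Those for distributed estimation, such as [2], usually identify rates up to constant or logarithmic factors. The closest sharp results concern two parties: Hadar, Liu, Polyanskiy and Shayevitz [6] treat correlation estimation from unlimited samples, Sahasranand and Tyagi [15] treat one-way correlation testing, and Ordentlich and Polyanskiy [12] treat non-interactive quantization for inner products. We borrow the correlation shift of [6], the converse argument for the Gaussian CEO problem [11, 13], and compression by rejection sampling [7]. Rechecking only the doubtful decisions is a classical use of feedback [5].

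**Notation.** Limits are taken as $n\to\infty$, and $p,\Delta,R$ may depend on $n$. Logarithms, entropies and mutual informations are natural. The norm $\|\cdot\|$ is Euclidean for vectors and the operator norm for matrices. We write $\rho=1-4^{-R}$ and $g=st\rho/(1+t\rho)$. Constants $c,C$ may change between lines. An event is *negligible* if its probability is $O(n^{-K})$, where the fixed number $K$ can be chosen as large as we wish.

**Overview.** Section 2 gives the protocol and its guarantees. Section 3 gives the matching lower bounds and their consequences, and Section 4 concludes. All proofs are in the appendix.

## 2 Main Results

**Assumption 2.1.** The $\varepsilon_i$ are independent and $\mathbb E e^{\langle v,\varepsilon_i\rangle}\le e^{\|v\|^2/2}$ for all $v\in\mathbb R^p$. The center satisfies $\Delta\le\|\theta\|\le2\Delta$, where $\Delta$ is known.

The noise may have dependent, asymmetric entries, and the center may be spiky. All guarantees are uniform over this class and over $\eta$.

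A *protocol* has public randomness $U$. Given $U$, it is a finite binary tree. At each inner node, a specified player writes a bit that is a function of its sample. The leaf reached is the transcript $\Pi$, and it determines $\hat\eta$. Budgets must hold on every path. Running times count operations on real numbers.

Our basic operation is to *publish* $x+\omega W$, where $x\in\mathbb R^d$ is private and $W$ is a fresh standard Gaussian vector. If $\|x\|^2\le dv$, this costs about $\frac d2\log_2(1+v/\omega^2)$ bits (Lemma F.3).

**Algorithm 1** (rate $R$, small constant $\delta$).

1. *Initialization.* Split $[n]$ into $\lceil1/\delta\rceil$ nearly equal folds. The complement $J$ of a fold is the *pool* of its members. Each pool computes rough labels $(\zeta_j)_{j\in J}$ from its own samples by Lemma F.4. Flip each label vector, if necessary, so that it mostly agrees with that of the first pool.
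2. *Description.* Player $j$ publishes $Y_j=X_j+\omega W_j$, where $\omega^2=(1-\rho)/\rho$.
3. *Replies.* If $t\le1/\delta$, player $j$ publishes $(\langle Y_i,X_j\rangle)_{i\ne j}$ with noise variance $\delta p/\rho$.
4. *Decision.* For the pool $J$ of player $i$, with $m=|J|$, let
$$V=\frac t{1+t}\cdot\frac1m\sum_{j\in J}\zeta_jX_j,\qquad \hat V=\frac{t\rho}{1+t\rho}\cdot\frac1m\sum_{j\in J}\zeta_jY_j.$$
Player $i$ writes the sign of the score
$$S_i=\langle X_i,\hat V\rangle+\rho\langle Y_i,V-\hat V\rangle.\tag{2.1}$$
Here $\langle Y_i,V\rangle$ is read, with noise, from the replies. If $t>1/\delta$, the second term is dropped.

### 2.1 Recovery Guarantees under a Budget for Each Sample

**Theorem 2.1 (Partial recovery).** Let $p\ge2$, and let $b=pR$ be an integer with $b\ge\min\{p,\log^3n\}$. Suppose that $r_R\to\infty$ and $r_R^2=O(\log n)$. For each fixed $\epsilon>0$, a polynomial-time protocol in which every player writes at most $b$ bits satisfies, for large $n$,
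$$\mathbb E\,\ell(\hat\eta,\eta)\le\exp\big(-(1-\epsilon)r_R^2/2\big).$$

**Remark 2.1.** One bit per entry is covered in every dimension $p\ge2$. It gives $r_1^2=r^2\big(1-\frac1{16+12t}\big)\ge\frac{15}{16}r^2$. The condition $r_R^2=O(\log n)$ includes the whole range up to exact recovery.

### 2.2 Recovery Guarantees under a Total Budget

A total budget lets the protocol spend more on the few samples whose scores are close to zero.

**Theorem 2.2 (Exact recovery).** Suppose that $r^2\ge(2+\alpha)\log n$ for a fixed $\alpha>0$. For each fixed $\epsilon>0$, a polynomial-time protocol achieves exact recovery with at most $(1+\epsilon)npR^*+2n$ bits in total. If $p^2\log n/\Delta^4=o(n)$, then $(1+o(1))n$ bits suffice.

### 2.3 Technical Overview

**(A) The exponent.** The ideal score is $\langle X_i,V\rangle$, with squared signal-to-noise ratio $r^2$. The board reveals $\hat V$, which is worth $g$, and player $i$ can use it without loss. The replies test the remainder $V-\hat V$ against the description of $X_i$, which recovers a fraction $\rho$ of what is missing. The total is $g+\rho(r^2-g)=r_R^2$.

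**(B) The total budget.** Samples with $|S_i|<ur_R^2$ are rechecked. The budget pays for about $n^{1-\beta}$ rechecks, which requires $(1-u)^2r_R^2/2\ge\beta L$. No unchecked label may be wrong, which requires $(1+u)^2r_R^2/2\ge L$. Both hold with equality when
$$r_R^2=\Lambda,\qquad u=u_*:=\frac{1-\sqrt\beta}{1+\sqrt\beta}.\tag{2.2}$$

## 3 Minimax Lower Bounds

The lower bounds already hold for $\varepsilon_i\sim N(0,I_p)$. They place no limit on rounds or computation.

**Theorem 3.1 (Budget for each sample).** Suppose that $r_R\to\infty$ and $r_R^2=O(\log n)$. Every protocol in which each player writes at most $b=pR\ge1$ bits satisfies
$$\sup_{\theta,\eta}\mathbb E\,\ell(\hat\eta,\eta)\ge\exp\big(-(1+o(1))r_R^2/2\big).$$

**Theorem 3.2 (Total budget).** Suppose that $r^2\ge2\log n$. Every protocol that achieves exact recovery uses at least $(1-o(1))\max\{n,npR^*\}$ bits in total.

**Proposition 3.1 (No feedback).** Suppose that $r^2\ge2\log n$ and $p/\Delta^2\to\infty$. If each player sends a message of fixed length that depends only on its sample and on $U$, then exact recovery needs at least $c\,np\log n/\Delta^2$ bits.

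The upper and lower bounds together give two sharp thresholds.

**Corollary 3.1.** Let $b=pR$ be as in the first sentence of Theorem 2.1, and fix $\alpha>0$. With $b$ bits per player, the minimax expected number of wrong labels tends to $0$ if $r_R^2\ge(2+\alpha)\log n$, and to $\infty$ if $r_R^2\le(2-\alpha)\log n$. For $R=1$, the critical $\Delta^2$ is at most $4/\sqrt{15}$ times the unquantized one. This factor is attained in the limit $p\gg n\log n$.

**Corollary 3.2.** Let $R_c=\frac14\log_2\frac43$. If $p\ge10$ and $r^2\ge(2+\alpha)\log n$ for a fixed $\alpha>0$, then $R_cnp$ bits in total suffice for exact recovery. For every constant $R<R_c$ and $p\gg n\log n$, the same statement with $Rnp$ bits is false for some $\alpha>0$.

*Overview of the proofs.* Under a Gaussian prior on $\theta$, the label $\eta_i$ is the sign of a weak correlation between $X_i$ and the mean of the other, correctly signed, samples. When that correlation is zero, the two vectors are conditionally independent given the transcript, and the budget bounds their conditional entropies from below. A transport argument turns these entropy bounds into pointwise lower bounds on the likelihood ratios of both labels (Lemma F.5). Shifting the correlation then shows that no protocol has a better trade-off of error exponents than a Gaussian shift experiment with parameter $r_R$ (Proposition C.1).

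For Theorem 3.2, we stop the protocol when player $i$ exceeds $q$ bits. A typical player exceeds this limit with probability at most about $n^{-\beta}$, and a player who stays below it gains almost nothing from the extra bits. This reproduces the two constraints in Section 2.3(B).

## 4 Conclusion

We have found the optimal misclassification exponent under a budget for each sample, and the communication complexity of exact recovery under a total budget. With feedback, one bit per entry costs at most 3.3% in squared separation, and about a tenth of a bit per entry on average costs nothing. We have not determined the leading constant of the total cost in the window $p^2\log n/\Delta^4\asymp n$. We also do not treat adaptation to an unknown $\Delta$, or mixtures with more than two components.

## A Proof of Theorem 2.1 (Partial Recovery)

We analyze each use of Lemma F.3 as if it added exact Gaussian noise. There are $O(n)$ uses, and their norm conditions hold outside negligible events, so this changes probabilities negligibly.

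**Proposition A.1.** Suppose that $q\ge L^2$, $pR\gtrsim L^3$, $R=O(1)$, $r_R\to\infty$ and $r_R^2=O(L)$. Fix $\epsilon>0$. For small $\delta$ and large $n$, Steps 1–3 cost at most $(1+\epsilon)pR$ bits per player. There is a random sign $\iota$ such that, for all $i$ and all $x\in[-1,1]$,
$$\mathbb P(\iota\eta_iS_i\le xr_R^2)\le\exp\big(-((1-x)^2-\epsilon)r_R^2/2\big)+O(n^{-K}).\tag{A.1}$$
If $t>1/\delta$, this also holds for any further independent sample, scored with the public vector $\hat V$ of the first pool.

*Proof.* **Step 1. Cost.** Lemma F.1(a) gives $s\to\infty$, $np/q^2\to\infty$ and $q^2/n=o(pR)$. Hence Lemma F.4 applies, and initialization costs $O(q^2/n+L^2)=o(pR)$ bits per player. Outside a negligible event, $\|X_j\|^2\le(1+o(1))p$. Since $1+\omega^{-2}=4^R$, the description costs at most $(1+\epsilon/2)pR$ bits.

Suppose that $t\le1/\delta$. Given $X_j$, the reply vector is $(\eta_i\langle\theta,X_j\rangle)_{i\ne j}$ plus a sub-Gaussian vector with variance proxy $\|X_j\|^2/\rho$. Outside a negligible event, its squared norm is $O(n(s^2+sL+p/\rho))$. This is $O(np/\rho)$, because $L\le q$ and $s^2\rho/p=(1+t\rho)g/n=O(L/n)$. So the replies cost $O(n)$ bits. This is $o(pR)$, since $p\rho\ge ng/t^2$ and $g\to\infty$.

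**Step 2. The pool.** Outside a negligible event, each pool's labels agree with $\pm\eta$ on all but a fraction $\delta$ of the pool. The flips in Step 1 then give all pools the same sign $\iota$. It therefore suffices to treat one pool, with $\zeta$ replaced by whichever of $\pm\zeta$ is closer to $\eta$. This vector depends only on the pool's samples and on randomness used in Step 1.

Write $\|\theta\|^2=\lambda s$ with $\lambda\in[1,4]$, and put $\bar X=m^{-1}\sum_J\zeta_jX_j$. Lemma F.2(ii) and $s\to\infty$ give
$$\langle\theta,\bar X\rangle\ge(1-C\delta)\lambda s,\qquad\|\bar X\|^2\le(1+o(1))(\lambda s+p/m).\tag{A.2}$$
Next, $m^{-1}\sum_J\zeta_jY_j=\bar X+\omega\bar W$, where $\bar W\sim N(0,I_p/m)$ is independent of $\bar X$. We have $sn\rho\ge qg\ge L^2$ and $p\ge L^2$. So, outside a negligible event,
$$\omega|\langle\theta,\bar W\rangle|\le\delta s,\qquad\|\bar W\|\le(1+\delta)\sqrt{p/m},\qquad|\langle\bar X,\bar W\rangle|\le\delta\|\bar X\|\sqrt{p/m}.$$
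Using $p/n=s/t$ and $1+\omega^2=1/\rho$, we obtain
$$\begin{aligned}\langle\theta,V\rangle&\ge(1-C\delta)\lambda r^2,&\quad\|V\|^2&\le(1+C\delta)\lambda r^2,\\ \langle\theta,\hat V\rangle&\ge(1-C\delta)\lambda g,&\|\hat V\|^2&\le(1+C\delta)\lambda g.\end{aligned}$$

**Step 3. The score.** Condition on the pool's samples, labels and descriptions. These are independent of $(\varepsilon_i,W_i)$. Apart from the reply noise,
$$S_i=\langle X_i,\rho V+(1-\rho)\hat V\rangle+\rho\omega\langle W_i,V-\hat V\rangle.$$
By Lemma F.1(a), $\eta_iS_i$ has mean at least $(1-C\delta)\lambda r_R^2$. It is sub-Gaussian with variance proxy
$$\|\rho V+(1-\rho)\hat V\|^2+\rho(1-\rho)\|V-\hat V\|^2=\rho\|V\|^2+(1-\rho)\|\hat V\|^2\le(1+C\delta)\lambda r_R^2.$$
The reply noise is independent and adds variance $\delta\rho t^2p/((1+t)^2m)\le2\delta r_R^2$. If $t>1/\delta$, the same bounds hold for $S_i=\langle X_i,\hat V\rangle$, because then $g\le r_R^2\le(1+\delta)g$.

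Chernoff's inequality with parameter $h=1-x\in[0,2]$ bounds the conditional probability in (A.1) by
$$\exp\big(r_R^2[hx-\lambda(h-h^2/2)+C\delta]\big)\le\exp\big(-r_R^2[h^2/2-C\delta]\big).\qquad\square$$

*Proof of Theorem 2.1.* By Lemma F.1(a), $q\le n^{1/3}$ forces $s=O(L)$.

Suppose first that $p>L^4$. Then $b\ge L^3$. Also $q\ge L^2$, since otherwise $p=qs=O(L^3)$. Apply Proposition A.1 with $x=0$ at rate $\min\{R_0,(1-2\epsilon)R\}$, where $16^{-R_0}=\epsilon$. This leaves one bit for the label. By (1.1) and Lemma F.1(b), it loses at most a factor $1-2\epsilon$ in $r_R^2$. Rescaling $\epsilon$ gives the claim.

Now suppose that $p\le L^4$, so that $s=O(L)$ and $b\ge2$. We use the dithered quantizer of [4]. Split the players into two halves. Player $j$ draws a public uniform pair $(k,l)\in[p]^2$ and a dither $\tau_j\sim\mathrm{Unif}[-L^2,L^2]$, and writes $z_j=\operatorname{sign}(X_{jk}X_{jl}+\tau_j)$.

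Outside a negligible event, all products of entries lie in $[-L^2,L^2]$. Then $p^2L^2z_je_ke_l^T$ has conditional mean $X_jX_j^T$. By Hoeffding's inequality and Lemma F.2(iii), the average of these matrices over either half is within $C\sqrt s$ of $\theta\theta^T$, outside a negligible event. Its top right singular vector $v$ therefore satisfies $|\langle v,\theta\rangle|\ge(1-o(1))\|\theta\|$.

Orient the two vectors to have a nonnegative inner product. Each player writes $\operatorname{sign}\langle X_i,v\rangle$, using the vector of the other half. The error probability is at most $e^{-(1-o(1))s/2}+O(n^{-K})$, and $s\ge r_R^2$. $\square$

## B Proof of Theorem 2.2 (Exact Recovery)

Since $\Lambda\le\frac34r^2$, Lemma F.1(c) gives $npR^*\asymp q^2L$.

**Step 1. Scores at small rates.** Assume that $q\ge\sqrt n/L$, that $r_R^2\asymp L$, and that $r_R^2/r^2$ is bounded away from one. Then $pR\asymp q^2L/n$ and $R=O(1)$. We claim that $(1+\epsilon)npR$ bits in total give every player a score satisfying (A.1).

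If $q\ge\sqrt nL^2$, Proposition A.1 applies directly. Otherwise, run Steps 1–3 on only $n'=\lceil n/L^5\rceil$ players, at rate $R'=Rn/n'$. Then $pR'\gtrsim L^4$, $R'\to0$ and $t'=n'/q\to\infty$. Moreover $t'(1-4^{-R'})=(1+o(1))t\rho$, so the signal-to-noise ratio changes by a factor $1+o(1)$. The last sentence of Proposition A.1 covers the other players.

**Step 2. The case $q^2L=o(n)$.** If $q<\sqrt n/L$, append zero coordinates until $q$ first reaches $\sqrt n/L$. Assumption 2.1 is preserved, and now $r^2=(1-o(1))s$. In either case, $r^2\ge(2+\alpha/2)L$ and $q^2L=o(n)$.

Choose $R$ with $r_R^2=(2+\alpha/4)L$, and let every player write the sign of its score. The cost is $n+O(q^2L)$. By (A.1) with $x=0$ and a union bound, recovery is exact.

From now on we may assume $q\ge\sqrt n/L$, since Step 2 covers the other case with fewer than $2n$ bits.

**Step 3. Flagging.** Let $\epsilon\le1/5$ and $R=(1+\epsilon)R^*$. Lemma F.1(b) gives $(1+\epsilon/5)\Lambda\le r_R^2\le0.9r^2$. Fix a constant $\gamma>0$ that is small relative to $\epsilon$, and obtain (A.1) with $\gamma^2/2$ in place of $\epsilon$.

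Each player writes two bits: the sign of $S_i$, and a flag indicating whether $|S_i|<(u_*-\gamma)r_R^2$. By (2.2) and (A.1),
$$\mathbb P(i\text{ is unflagged and wrong})=O(n^{-1-\epsilon/10}),\qquad\mathbb P(i\text{ is flagged})=O(n^{-\beta-\gamma^2/8}).$$
With probability tending to one, all unflagged labels are right and at most $N=n^{1-\beta-\gamma^2/16}$ players are flagged. If more are flagged, the protocol stops with an arbitrary output.

**Step 4. Rechecking.** Define $\rho_2$ by $\rho_2r^2=(2+\alpha/2)L$, so that $\rho_2$ is bounded away from one. A flagged player $i$ publishes a fresh description $Y_i'$ with noise variance $(1-\rho_2)/\rho_2$. This costs $O(p\rho_2+L)=O(L(q+q^2/n))$ bits.

Choose a uniform subset $J'$ of its pool $J$, of size $m'=\min\{|J|,\lceil qL\rceil\}$. Each $j\in J'$ writes $\langle Y_i',X_j\rangle$ to accuracy $s/n$. Outside a negligible event, these numbers are $O(\sqrt n\,s)$, because $pL/\rho_2\le pr^2\le ns^2$. So each costs $O(L)$ bits. The new label is the sign of the resulting approximation to $\langle Y_i',\bar X'\rangle$, where $\bar X'=\sum_{J'}\zeta_jX_j/m'$.

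By Hoeffding's inequality for sampling without replacement, at most a fraction $2\delta$ of the rough labels in $J'$ are wrong, outside a negligible event. Hence (A.2) holds for $\bar X'$, with $m'$ in place of $m$. In both cases of Step 1,
$$p/m'\le(1+2\delta)p/n+s/L.$$
Given the pool, $\eta_i\langle Y_i',\bar X'\rangle$ has mean $\langle\theta,\bar X'\rangle$ and variance proxy $\|\bar X'\|^2/\rho_2$. A recheck thus fails with probability at most
$$\exp(-(1-C\delta)\rho_2r^2/2)+O(n^{-K})=o(1/n)$$
when $\delta$ is small. This bound does not condition on the flag, so a union bound over all $n$ potential rechecks applies.

Finally, $t\le\sqrt nL$ gives $n^{1-\beta}\le L\min\{n,q\}$. The rechecks therefore cost
$$O\big(NL^2(q+q^2/n)\big)=O(n^{-\gamma^2/16}L^3q^2)=o(q^2L).$$
The total is at most $((1+\epsilon)^2+o(1))npR^*+2n$. Rescaling $\epsilon$ completes the proof. $\square$

## C Proof of Theorem 3.1 (Budget for Each Sample)

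We use two standard properties of protocols. First, given $U$, the inputs that lead to a leaf form a product set. Independent inputs thus remain independent given the transcript. Second, if the total length is at most $B$ and player $i$ writes $b_i$ bits, then
$$H(\Pi\mid U)\le B\log2,\qquad H(\Pi\mid U,X_{-i})\le(\log2)\,\mathbb Eb_i.\tag{C.1}$$
The second inequality holds because, given $(U,X_{-i})$, the possible strings of player $i$ form a prefix code for $\Pi$.

**The prior.** When $q\to\infty$, replace $s$ by $(1+q^{-1/4})s$, redefine $q,t,r_R$ accordingly, and draw $\theta\sim N(0,I_p/q)$. By Lemma F.1(b), $r_R^2$ changes by a factor $1+o(1)$. By chi-square tail bounds, $\theta$ violates Assumption 2.1 with probability at most $2e^{-cs\sqrt q}$. Since $s\ge r_R^2$, this is of smaller order than $e^{-r_R^2}$.

For $i\in[n]$ and $u\in[-1,1]$, let $P_i^u$ be the law under which
$$X_j=\theta+Z_j\quad(j\ne i),\qquad X_i=u\theta+\sqrt{1+(1-u^2)/q}\,Z_i,$$
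where the $Z_j$ are independent standard Gaussian vectors. Under $P_i^{\pm1}$, label $i$ is $\pm1$ and all other labels are $1$.

**Proposition C.1.** Let $q\to\infty$, $u\in[0,1]$ and $\delta\in(0,1/10]$. Consider a protocol with at most $npR$ bits in total, and events $F_+,F_-$ with $P_i^u(F_+\cup F_-)\ge1-\delta/8$. Assume one of the following.

- (a) The events are determined by $(U,\Pi)$, and $\mathbb Eb_i\le pR$ under $P_i^u$.
- (b) The events are determined by $(U,\Pi,\theta)$, and $b_i\le q$ always.

Then, for large $n$ (uniformly over these choices) and at least one of the two signs,
$$P_i^{\pm1}(F_\pm)\ge c_\delta\exp\big(-(1+7\delta)(1\mp u)^2r_R^2/2\big).$$

*Proof.* **Step 1. Removing the correlation.** Put $\chi=q^{-1/2}$, $v=(1-\chi)/q$ and $m=n-1$. Take independent vectors $\theta'\sim N(0,\chi I_p/q)$, $\vartheta\sim N(0,vI_p)$ and $\tilde X\sim N(0,I_p)$. Set
$$\theta=\theta'+\vartheta,\qquad X_j=\theta+Z_j\ \ (j\neq i),\qquad X_i=\frac u\chi\theta'+\varsigma\tilde X,$$
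where $\varsigma^2=1+1/q-u^2/(\chi q)=1+o(1)$. Call this measure $Q$. Comparing covariances shows that $(\theta,X_1,\dots,X_n)$ has law $P_i^u$. Define
$$\text{(a)}\quad\tilde Y=\frac{\sum_{j\ne i}(X_j-\theta')}{\sqrt{m(1+mv)}},\qquad\qquad\text{(b)}\quad\tilde Y=\frac\vartheta{\sqrt v}.$$
In both cases $\tilde X,\tilde Y$ are independent standard Gaussian vectors, independent of $(U,\theta')$.

Let $f_\kappa$ be the density in Lemma F.5. Reweighting $Q$ by $f_\kappa(\tilde X,\tilde Y)$ changes only the conditional law of $\tilde X$ given all other variables, which becomes $N(\kappa\tilde Y,(1-\kappa^2)I_p)$. The variance of $X_i$ is unchanged.

In case (a), the covariance per coordinate of $X_i$ and $X_j$ becomes $u/q+\varsigma\kappa\sqrt{(1+mv)/m}$. In case (b), the covariance of $X_i$ and $\theta$ becomes $u/q+\varsigma\kappa\sqrt v$, and $X_i$ stays independent of the $Z_j$. Choose $\kappa_\pm$ to make the respective covariance equal to $\pm1/q$. Then the samples have law $P_i^{\pm1}$, jointly with $\theta$ in case (b). We have $\kappa_\pm=O(q^{-1/2})$ and
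$$p\kappa_\pm^2=(1+o(1))(1\mp u)^2\times\begin{cases}r^2&\text{in case (a)},\\ s&\text{in case (b)}.\end{cases}\tag{C.2}$$

**Step 2. Information bounds.** Let $T=(U,\theta',\Pi,\mathbf 1_{F_+},\mathbf 1_{F_-})$. Given $(U,\theta')$, each value of $T$ specifies a product event in $\tilde X$ and $(\vartheta,Z_{-i})$. So $\tilde X$ and $\tilde Y$ are conditionally independent given $T$ under $Q$. By (C.1), $I(\tilde X;T)\le(\log2)\mathbb Eb_i$.

Put $R'=Rn/m$ and $\rho'=1-4^{-R'}$. Apply Lemma F.6 to the vectors $X_j-\theta'$ and the variable $(U,\theta',\Pi)$. Its hypotheses follow from the product structure and (C.1), and $mv\le t$. In case (b), the two indicators add at most $2\log2$ to the information about $\tilde Y$. Hence Lemma F.5 applies with
$$\text{(a)}\quad a^2=\frac{16^{-R'}}{1+t\rho'},\qquad\qquad\text{(b)}\quad a^2=\frac{4^{-(q+2)/p}}{1+t\rho'}.$$
In case (a), $r^2(1-a^2)=r_{R'}^2$. In case (b),
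$$s(1-a^2)\le\frac{st\rho'}{1+t\rho'}+\frac{(q+2)\log4}{q}\le r_{R'}^2+2.$$
Also $r_{R'}^2\le(n/m)r_R^2$ by Lemma F.1(b).

**Step 3. Change of measure.** Let $\mathcal G$ be the event from Lemma F.5. For at least one sign, $Q(F_\pm\cap\mathcal G)\ge\delta/16$. For that sign,
$$P_i^{\pm1}(F_\pm)=\mathbb E_Q\big[\mathbf 1_{F_\pm}\mathbb E_Q[f_{\kappa_\pm}\mid T]\big]\ge\frac\delta{16}\exp\Big(-\frac{1+6\delta}2p\kappa_\pm^2(1-a^2)-\frac3{\delta^2}\Big).$$
Substituting (C.2) and the bounds from Step 2 gives the claim. $\square$

*Proof of Theorem 3.1.* Draw $\eta$ uniformly, and let $\bar\eta_i=\hat\eta_i\operatorname{sign}(\sum_{j\ne i}\hat\eta_j\eta_j)$. If $\ell(\hat\eta,\eta)\le1/4$ and $n\ge5$, then $\bar\eta$ is the orientation of $\hat\eta$ closer to $\eta$. So in all cases
$$\frac1n\sum_i\mathbf 1\{\bar\eta_i\ne\eta_i\}\le4\ell(\hat\eta,\eta).$$
It suffices to bound the error of $\bar\eta_i$ for each fixed $i$ and $\eta_{-i}$. Letting player $j\ne i$ multiply its sample by $\eta_j$ reduces this to $\eta_{-i}=\mathbf 1$.

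If $q>n^{1/3}$, use the prior above and Proposition C.1(a), with $u=0$ and $F_\pm=\{\bar\eta_i=\mp1\}$. The error is at least $\frac12c_\delta e^{-(1+7\delta)r_R^2/2}$, and $\delta$ is arbitrary.

If $q\le n^{1/3}$, Lemma F.1(a) gives $s=O(L)$ and $t\rho\to\infty$, so $r_R^2=(1+o(1))s$. Even with a known center of norm $\Delta$, the error is at least $\mathbb P(N(0,1)>\sqrt s)=e^{-(1+o(1))s/2}$. $\square$

## D Proofs of Theorem 3.2 and Proposition 3.1 (Total Budget)

*Proof of Theorem 3.2.* Given $U$, a protocol with $B$ bits has at most $2^B$ outputs. Its success probability under uniform labels is at most $2^{B+1-n}$, so $B\ge n-1$ for large $n$.

If the theorem fails, then along a subsequence $n-1\le B\le(1-\epsilon)npR^*$ for a fixed $\epsilon\in(0,1/3)$. Then $q^2L\gtrsim n$, so $q\to\infty$ and the prior of Appendix C is available. Keep the original values of $\beta,\Lambda,R^*$, and put $R=(1-\epsilon/2)R^*$. Lemma F.1(b) gives
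$$r_R^2\le(1-c\epsilon)\Lambda.\tag{D.1}$$
Passing to a further subsequence, we may assume that $\beta$ converges.

**Step 1. Symmetrization.** Include a uniform vector $\eta$ in $U$, and let player $j$ feed $\eta_jX_j$ to the protocol. Let $\mathcal E$ be the event that the output is $\pm\eta$. Write $P=P_i^1$, which does not depend on $i$. Then $P(\mathcal E)\to1$.

Let $\eta^{(i)}$ be $\eta$ with entry $i$ flipped. Since $\eta$ is uniform, $P_i^{-1}(\mathcal E)=P(\hat\eta=\pm\eta^{(i)})$. The latter events are disjoint, so
$$\sum_iP_i^{-1}(\mathcal E)\le1.\tag{D.2}$$

**Step 2. The case $\beta\to0$.** By Markov's inequality, at least $\epsilon n/2$ players satisfy $\mathbb E_Pb_i\le pR$. By (D.2), one of them has $P_i^{-1}(\mathcal E)\le2/(\epsilon n)$. Apply Proposition C.1(a) with $u=1$, $F_+=\emptyset$ and $F_-=\mathcal E$. It gives
$$\frac2{\epsilon n}\ge c_\delta\exp(-2(1+7\delta)r_R^2).$$
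Since $2\Lambda=(1+o(1))L$, this contradicts (D.1) for small $\delta$.

**Step 3. The case $\lim\beta>0$.** Let $u=u_*$. Let $w_i$ be the likelihood ratio of $P_i^u$ to $P$ on $\sigma(U,\theta,\Pi)$. If the leaf reached is the product set $\prod_jA_j$, then
$$w_i=\frac{P_i^u(X_i\in A_i\mid\theta)}{P(X_i\in A_i\mid\theta)}.$$
Summing over leaves gives $\mathbb E_Pw_i=1$ and $\mathbb E_Pw_iw_j=1$ for $i\ne j$. Therefore $n^{-1}\sum_iw_i\mathbf 1\{w_i\le n\}$ has second moment at most $2$. By Cauchy–Schwarz,
$$\frac1n\sum_iP_i^u(\mathcal E^c,\ w_i\le n)\le\sqrt{2P(\mathcal E^c)}\to0.$$

Let $\mathcal O_i=\{b_i>q\}$. Since $B=O(q^2L)$,
$$\frac1n\sum_iP(\mathcal O_i)\le\frac B{nq}\le CLn^{-\beta}.$$
By these two bounds, (D.2) and Markov's inequality, some $i$ satisfies
$$P_i^u(\mathcal E^c,\ w_i\le n)\to0,\qquad P(\mathcal O_i)\le CLn^{-\beta},\qquad P_i^{-1}(\mathcal E)\le4/n.$$

Stop the protocol just before player $i$ would exceed $q$ bits. The events
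$$F_+=\mathcal O_i\cup\{w_i>n\},\qquad F_-=\mathcal E\setminus\mathcal O_i$$
are determined by $U$, $\theta$ and the stopped transcript. They satisfy
$$P_i^u(F_+\cup F_-)\to1,\qquad P(F_+)\le CLn^{-\beta},\qquad P_i^{-1}(F_-)\le4/n.$$
On the other hand, Proposition C.1(b), together with (2.2) and (D.1), shows that for small $\delta$
$$P(F_+)\ge c_\delta n^{-(1-c\epsilon/2)\beta}\qquad\text{or}\qquad P_i^{-1}(F_-)\ge c_\delta n^{-(1-c\epsilon/2)}.$$
Either is a contradiction. $\square$

*Proof of Proposition 3.1.* Use the same prior and symmetrization. By (D.2), some player has a message $M_i$ of length $b_i\le2B/n$ and satisfies $P_i^{-1}(\mathcal E)\le2/n$.

Use Step 1 of the proof of Proposition C.1 in case (b), with $u=1$, and take $T=(U,\theta',M_i,\mathbf 1_{\mathcal E})$. Given $(U,\theta')$, the message $M_i$ depends only on $\tilde X$, and $\mathcal E$ depends on $\tilde X$ only through $M_i$. Thus $\tilde X,\tilde Y$ are conditionally independent given $T$, with $I(\tilde X;T)\le b_i\log2$ and $I(\tilde Y;T)\le\log2$.

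Lemma F.5 applies with $D\le(b_i+1)\log4$ and $\kappa_-^2\le5/q$. It yields $2/n\ge c\exp(-C(b_i+1)/q)$, so $b_i\ge cqL$. $\square$

## E Proofs of the Corollaries

*Corollary 3.1.* Replacing $X_i$ by $(X_i+\omega W_i)/\sqrt{1+\omega^2}$ reduces $\Delta$ by any desired factor. It preserves Assumption 2.1 and Gaussianity. So the minimax risk is monotone in $\Delta$, and we may assume $r_R^2=(2\pm\alpha)L$. Theorems 2.1 and 3.1 then give the threshold.

Let $k=4/\sqrt{15}$. The value of $r_1^2$ at squared separation $ks$, divided by the value of $r^2$ at $s$, is
$$\frac{(1+t)(1+4kt/5)}{(1+kt)(1+3kt/4)}.$$
Comparing coefficients shows that this is at least one. It tends to one as $t\to0$. At the threshold, $t^2/(1+t)=2nL/p$, so $t\to0$ when $p\gg nL$. $\square$

*Corollary 3.2.* We argue along subsequences. If $p\le n^{1/3}$, then $(1+o(1))n$ bits suffice, and $10R_c>1$. Otherwise $2n=o(np)$, and it suffices to show $\limsup R^*<R_c$. By Lemma F.1(b),
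$$16^{R^*}-1+t(16^{R^*}-4^{R^*})=\frac\Lambda{r^2-\Lambda}\le3.$$
If $t>L$, then $R^*\to0$. If $t\le L$, then $\beta\to0$ and $16^{R^*}\le1+(1+o(1))/(3+2\alpha)$, whose limit is below $4/3$.

Conversely, let $p\gg nL$ and $r^2=(2+\alpha)L$. Then $t\to0$ and $16^{R^*}\to1+1/(3+2\alpha)$. Apply Theorem 3.2 with small $\alpha$. $\square$

## F Technical Lemmas

**Lemma F.1 (Properties of $r_R$).**

(a) We have $r_R^2=\rho r^2+(1-\rho)g=g\big(1+\frac{1-\rho}{1+t}\big)$. Hence $r_R^2\asymp\min\{s,st\rho\}$, where $st\rho\asymp np\min\{R,1\}/q^2$.

(b) For $k\ge1$, we have $r_{kR}^2\le kr_R^2$, and multiplying $s$ by $k$ multiplies $r_R^2$ by a factor in $[1,k^2]$. Also
$$\psi(R):=\frac{r_R^2}{r^2-r_R^2}=16^R-1+t(16^R-4^R).$$
If $r_R^2\le\frac34r^2$ and $\epsilon\le1/3$, then $r^2_{(1+\epsilon)R}\ge(1+\epsilon/5)r_R^2$.

(c) If $r_R^2/r^2$ is bounded away from one, then $R=O(1)$ and $npR\asymp q^2r_R^2$.

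*Proof.* The identities follow from (1.1), and the scaling in $s$ follows from (a). The function $(1-\rho)^2/(1+t\rho)$ is convex and decreasing in $\rho$, and $\rho$ is concave in $R$. So $r_R^2$ is concave in $R$ and vanishes at zero.

The function $\psi$ is convex and vanishes at zero, so $\psi((1+\epsilon)R)\ge(1+\epsilon)\psi(R)$. Since $r_R^2=r^2\psi/(1+\psi)$ and $\psi(R)\le3$, this gives the last claim of (b). In (c), $\psi$ is bounded, so $R=O(1)$ and $r_R^2/r^2\asymp\psi(R)\asymp(1+t)R$. $\square$

**Lemma F.2 (Concentration).** Let the columns of $E\in\mathbb R^{d\times m}$ satisfy the noise condition of Assumption 2.1, and let $e$ be a fixed unit vector. Write $\mathcal H$ for the operator that sets the diagonal of a matrix to zero.

(i) Each column has norm at most $\sqrt d+\sqrt{2z}$ with probability at least $1-e^{-z}$.

With probability at least $1-Ce^{-m}$, the following also hold.

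(ii) For all $\zeta\in\{-1,1\}^m$, $\|E\zeta/m\|\le\sqrt{d/m}+2$ and $|\langle e,E\zeta/m\rangle|\le2$.

(iii) $\|E\|\le C(\sqrt d+\sqrt m)$ and $\|\mathcal H(E^TE)\|\le C(m+\sqrt{md})$.

*Proof.* Part (i) is the inequality of [8] for the identity matrix. For a unit vector $x$, the vector $Ex$ satisfies the same noise condition. A union bound over $\zeta$ with $z=2m$ gives (ii). A union bound over a $1/4$-net of size $9^m$ gives the first bound in (iii).

For the second, $x^T\mathcal H(E^TE)x$ is the average of $4\langle Ex_A,Ex_{A^c}\rangle$ over uniform subsets $A\subset[m]$. By Jensen's inequality and two applications of the noise condition, its moment generating function at $|h|<1/4$ is at most $(1-16h^2)^{-d/2}$. Chernoff's bound and the same net finish the proof. $\square$

We also use the following fact [17, Lemma 5.3.2]. Projecting a fixed vector of $\mathbb R^p$ onto a uniform $d$-dimensional subspace multiplies its squared norm by $(1\pm\epsilon)d/p$, with probability at least $1-2e^{-c\epsilon^2d}$.

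**Lemma F.3 (Publishing).** Fix $\epsilon>0$. Suppose that $x\in\mathbb R^d$, $\|x\|^2\le dv$ and $v/\omega^2=O(1)$. Using
$$(1+\epsilon)\tfrac d2\log_2(1+v/\omega^2)+O(\log n)$$
bits, the holder of $x$ can make public a vector whose law is within $O(n^{-K})$ of $N(x,\omega^2I_d)$ in total variation. The running time is polynomial in $n$ and $d$.

*Proof.* Let $I=\frac d2\log(1+v/\omega^2)$ and $\varrho=v/(v+\omega^2)$, so that $d\varrho\le2I$. At $y=x+\omega W$, the log-density of $N(x,\omega^2I_d)$ relative to $N(0,(v+\omega^2)I_d)$ is
$$\log f(y)=I+\frac\varrho2\Big(\frac{\|x\|^2}v-\|W\|^2\Big)+\frac{\omega\langle x,W\rangle}{v+\omega^2}.$$
Gaussian and chi-square tail bounds show that this is at most $\log M:=I+4\sqrt{Iz}$ with probability at least $1-2e^{-z}$.

Draw $\lceil2Mz\rceil$ public candidates from $N(0,(v+\omega^2)I_d)$. Accept a candidate $y$ with probability $\mathbf 1\{f(y)\le M\}f(y)/M$, and write the index of the first accepted one. The accepted law is the target conditioned on $\{f\le M\}$. For $z\ge2$, no candidate is accepted with probability at most $e^{-z}$. So the error in total variation is at most $3e^{-z}$, and the cost is at most $((1+\epsilon)I+C_\epsilon z)/\log2$ bits. Take $z=K\log n$.

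This is polynomial-time if $I=O(\log(nd))$. Otherwise, apply a public random rotation and split the coordinates into blocks. Choose each block's share of $I$ to be of order $Az$, where now $z=(K+1)\log(nd)$ and $A$ is a large constant. Each block then has dimension $d_0\ge cAz$. Its squared norm is at most $(1+\epsilon)d_0v$, except with probability $2e^{-z}$. Apply the scheme to each block. For large $A$, the total cost is at most $(1+C\epsilon)I/\log2$. Rescale $\epsilon$. $\square$

**Lemma F.4 (Initialization).** Fix $\delta>0$. Consider $m\in[n/2,n]$ players, and suppose that $q\ge L^2$, $s\to\infty$ and $np/q^2\to\infty$. A polynomial-time protocol with $O(q^2/n+L^2)$ bits per player produces public labels with loss at most $\delta$, outside a negligible event.

*Proof.* Let $M$ be a large constant. Project the samples onto a public uniform subspace of dimension $d$, where
$$d=\lceil M^2q^2/m\rceil\ \text{ if }Mq>m,\qquad d=\lceil Mq\rceil\ \text{ if }Mq\le m.$$
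In both cases $Mq\le d\le p$. All bounds below hold outside negligible events. The projected center $\theta_0$ has $s_0=\|\theta_0\|^2\in[d/(2q),8d/q]$, so $s_0\ge M/2$. Write the projected data as $\mathbf X=\theta_0\eta^T+E$. Its columns have squared norm at most $3d$.

*Case $Mq>m$.* The players publish $\mathbf Y=\mathbf X+\mathbf W$, at a cost of $O(d)=O(q^2/n)$ bits each. As in [10], we use the hollowed Gram matrix. Lemma F.2 gives
$$\frac{\|\mathcal H(\mathbf Y^T\mathbf Y)-s_0\eta\eta^T\|}{ms_0}\le C\Big(\frac1m+\frac1{\sqrt{s_0}}+\frac{\sqrt{d/m}}{s_0}\Big)\le\frac C{\sqrt M}.$$
By the Davis–Kahan theorem, the top eigenvector is within $C/\sqrt M$ of $\pm\eta/\sqrt m$. Its signs have loss at most $C/M$.

*Case $Mq\le m$.* The players publish $\mathbf Y=\mathbf X+\sqrt{m/d}\,\mathbf W$, at a cost of $O(d^2/m+L)$ bits each. We have $\|E\|\le C\sqrt m$. Given $\mathbf X$, the matrix $\mathbf W\mathbf X^T$ is distributed as $G(\mathbf X\mathbf X^T)^{1/2}$, with $G$ a $d\times d$ standard Gaussian matrix. So its norm is at most $C\sqrt d\,\|\mathbf X\|$. With $e=\theta_0/\|\theta_0\|$, it follows that
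$$A:=\frac{\mathbf Y\mathbf X^T}{ms_0}=ee^T+N,\qquad\|N\|\le\frac C{\sqrt M}\le\frac16.$$

Let $\mathcal C$ be the cone of vectors whose angle to the line $\mathbb Re$ is at most $\pi/4$. The component of $Ax$ orthogonal to $e$ has norm at most $\|x\|/6$. If $x\in\mathcal C$, then $|\langle Ax,e\rangle|\ge\|x\|/2$. Thus $A\mathcal C\subset\mathcal C$ and $\|A^k\|\ge2^{-k}$. If $Ax\notin\mathcal C$, then $\|Ax\|\le\|x\|/4$.

For a public standard Gaussian vector $v_0$, we have $\|v_0\|\le n$ and $\|A^kv_0\|\ge2^{-k}n^{-K}$. If $A^kv_0\notin\mathcal C$, then no earlier iterate lies in $\mathcal C$, so $\|A^kv_0\|\le4^{-k}n$. This is impossible for $k=\lceil C'L\rceil$ with $C'$ large. Hence $A^kv_0\in\mathcal C$.

One multiplication by $s_0A$ requires player $j$ to write the inner product of its column of $\mathbf X$ with the current vector. Since $s_0\asymp M$ and $k=O(L)$, all such numbers and all error amplification factors are at most $n^{O(1)}$, and the final vector has norm at least $n^{-O(1)}$. So $O(L)$ bits per number suffice to obtain a unit vector $v$ with $|\langle v,e\rangle|\ge1/2$. This costs $O(L^2)$ bits per player.

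Finally, each player writes the sign of the inner product of its column with $v$. Up to a global sign, at most $4\|E\|^2/s_0\le Cm/M$ labels are wrong. $\square$

**Lemma F.5 (Likelihood ratios from entropy).** Let $X,Y$ be independent $N(0,I_p)$ vectors. Let $T=(T_0,T_1)$, where $T_0$ is independent of $(X,Y)$ and $T_1$ takes finitely many values given $T_0$. Assume that $X,Y$ are conditionally independent given $T$, and that
$$I(X;T)+I(Y;T)\le p\log(1/a),\qquad 0<a<1.$$
Put $D=p(1-a^2)$. Let
$$f_\kappa(x,y)=(1-\kappa^2)^{-p/2}\exp\Big(\frac{2\kappa\langle x,y\rangle-\kappa^2(\|x\|^2+\|y\|^2)}{2(1-\kappa^2)}\Big)$$
be the density of a $\kappa$-correlated standard Gaussian pair relative to an independent pair. For $\delta\in(0,1/10]$, there is an event $\mathcal G\in\sigma(T)$ of probability at least $\delta/4$ on which
$$\mathbb E[f_\kappa(X,Y)\mid T]\ge\exp\big(-(1+6\delta)\kappa^2D/2-3/\delta^2\big)\quad\text{for all }|\kappa|\le\delta.$$

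*Proof.* **Step 1. Transport.** Fix $T$. Let $\mu,\nu$ be the conditional laws of $X,Y$, and let $\gamma=N(0,I_p)$. Both laws have bounded densities relative to $\gamma$.

Let $\Phi$ be the increasing triangular (Knothe) map from $\gamma$ to $\mu$, used as in [14, 16]. For $G\sim\gamma$, the matrix $A=\mathbb E[\Phi(G)G^T]$ is triangular. Since $\Phi_k$ is increasing in its last argument, integration by parts and Jensen's inequality give
$$A_{kk}\ge\mathbb E\,\partial_k\Phi_k\ge\exp(\mathbb E\log\partial_k\Phi_k).$$
By change of variables, $\sum_k\mathbb E\log\partial_k\Phi_k=h(\mu)-h(\gamma)$, where $h$ is differential entropy. So $\det A\ge e^{h(\mu)-h(\gamma)}$.

Precomposing $\Phi$ with an orthogonal matrix, we may assume that $A$ is symmetric and positive definite. Write $\Phi(z)=m_\mu+Az+\Phi_2(z)$, where $m_\mu$ is the mean of $\mu$ and $\Phi_2$ is orthogonal to affine functions in $L^2(\gamma)$. Construct $\Psi(z)=m_\nu+A'z+\Psi_2(z)$ for $\nu$ in the same way. Define
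$$\tau=p\,e^{(h(\mu)+h(\nu)-2h(\gamma))/p},\qquad\xi=\langle m_\mu,m_\nu\rangle,\qquad\Xi=\mathbb E[\|X\|^2+\|Y\|^2\mid T]-2a\tau.$$
The arithmetic–geometric mean inequality gives $\operatorname{tr}(AA')\ge\tau$ and $\operatorname{tr}(A^2A'^2)\ge\tau^2/p$. Since $\|A\|_F^2+\|A'\|_F^2\ge2\tau$, we obtain
$$\|\Phi_2\|_{L^2}^2+\|\Psi_2\|_{L^2}^2\le\Xi.$$
In particular, $\Xi\ge0$.

**Step 2. A pointwise bound.** Let $(G,G')$ be a standard Gaussian pair with correlation $\kappa a$. Its relative entropy to an independent pair is $-\frac p2\log(1-\kappa^2a^2)$. The Gibbs variational inequality gives
$$\log\mathbb E[f_\kappa\mid T]\ge\mathbb E\log f_\kappa(\Phi(G),\Psi(G'))+\frac p2\log(1-\kappa^2a^2).$$
Expanding in Hermite polynomials,
$$\mathbb E\langle\Phi(G),\Psi(G')\rangle=\xi+\kappa a\operatorname{tr}(AA')+e,\qquad|e|\le\kappa^2\Xi/2.$$
Also $p\log\frac{1-\kappa^2a^2}{1-\kappa^2}\ge\kappa^2D$. Substituting the formula for $f_\kappa$, we find
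$$\log\mathbb E[f_\kappa\mid T]\ge\frac{\kappa\xi}{1-\kappa^2}-\frac{\kappa^2}2\Big(\frac\Xi{1-|\kappa|}-D\Big).\tag{F.1}$$

**Step 3. Averaging over $T$.** Jensen's inequality gives $\mathbb E\tau\ge pa$. Hence $\mathbb E\Xi\le2D$. By conditional independence,
$$p=\mathbb E\langle X,Y\rangle^2=\mathbb E\operatorname{tr}\big(\mathbb E[XX^T\mid T]\,\mathbb E[YY^T\mid T]\big).$$
The two conditional matrices dominate $m_\mu m_\mu^T+A^2$ and $m_\nu m_\nu^T+A'^2$. So $p\ge\mathbb E\xi^2+\mathbb E\tau^2/p$, which gives $\mathbb E\xi^2\le D$.

Let $\mathcal G=\{\Xi\le2(1+\delta)D,\ \xi^2\le4D/\delta\}$. By Markov's inequality, $\mathbb P(\mathcal G)\ge\frac\delta{1+\delta}-\frac\delta4\ge\frac\delta4$. On $\mathcal G$,
$$\frac\Xi{1-|\kappa|}-D\le(1+5\delta)D,\qquad\frac{|\kappa\xi|}{1-\kappa^2}\le\frac{\delta\kappa^2D}2+\frac3{\delta^2}.$$
Insert these bounds into (F.1). $\square$

**Lemma F.6 (CEO bound, after [11, 13]).** Let $\vartheta\sim N(0,vI_p)$ and $X_j=\vartheta+Z_j$ for $j\in[m]$, with independent standard Gaussian $Z_j$. Let $T$ be a function of $(X_j)$ and independent randomness. Suppose that the $X_j$ are conditionally independent given $(\vartheta,T)$, and that
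$$I(X_1,\dots,X_m;T\mid\vartheta)\le-\frac{mp}2\log(1-\rho).$$
Then $S=m^{-1/2}\sum_jX_j$ satisfies
$$I(\vartheta;T)\le\frac p2\log(1+mv\rho),\qquad I(S;T)\le\frac p2\log\frac{1+mv\rho}{1-\rho}.$$

*Proof.* We use the conditional entropy power inequality [9]: if $A,B\in\mathbb R^p$ are conditionally independent given $T$, then
$$e^{2h(A+B\mid T)/p}\ge e^{2h(A\mid T)/p}+e^{2h(B\mid T)/p}.$$
Applied given $(\vartheta,T)$, it yields $h(S\mid\vartheta,T)\ge m^{-1}\sum_jh(X_j\mid\vartheta,T)$. Hence $I(S;T\mid\vartheta)\le-\frac p2\log(1-\rho)$.

Put $x=e^{-2I(\vartheta;T)/p}$ and $y=e^{-2I(S;T)/p}$. The chain rule gives $y\ge(1-\rho)x$. The vector $\vartheta$ is a multiple of $S$ plus Gaussian noise of variance $v/(1+mv)$ that is independent of $(S,T)$. A second application of the inequality gives $(1+mv)x\ge mvy+1$. Combining the two bounds gives $x\ge1/(1+mv\rho)$, and then $y\ge(1-\rho)/(1+mv\rho)$. $\square$
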